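\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Fhat}{\widehat{F}_m}
\newcommand{\lhat}{\widehat{\ell}}
\newcommand{\uhat}{\widehat{u}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\qhat}{\widehat{q}}
\newcommand{\Gbar}{\bar{G}}

\title{Short Proofs of Validity and Efficiency\\ for Split Conformal Regression on Time Series}
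\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the guarantees of Zhai, Cheng and Wu for conformalized quantile and median regression, trained and calibrated on neighboring stretches of one time series. We give short, self-contained proofs of their four theorems at full strength. The most demanding of these says that, under Gaussian long memory, the error of the fitted center affects the interval length only through its square. We prove it by a different method. A local expansion of the empirical distribution function, obtained from second moments alone, bounds the length error for all centers at once. The dependence between the center and the calibration data therefore needs no analysis, and the theorem extends to arbitrary random centers. The same expansion gives the mean squared error of sample quantiles, without exponential inequalities. For the three general theorems on coverage and length under functional dependence, we keep the original strategy and reduce it to two short lemmas.
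\end{abstract}

\section{Introduction}\label{sec:intro}

A split conformal interval is built in two stages. One part of the data is used to fit a model, and an order statistic of the errors on a second part sets the width \citep{papadopoulos2002,lei2018,romano2019}. When both parts come from a single time series, the usual exchangeability argument is unavailable. One must then show both that the interval covers at about the nominal rate and that its length is close to that of the oracle interval.

Coverage for dependent data has been studied under mixing and related conditions \citep{oliveira2024,barber2026}, and non-asymptotic length bounds for independent data are due to \citet{yao2026}. \citet{zcw2026a}, henceforth ZCW, treat both questions for time series through the functional dependence measure of \citet{wu2005}. Their Theorems~1--3 bound the coverage error and the length error of conformalized quantile regression (CQR) and conformalized median regression (CMR). Their Theorem~4 gives a faster length rate under Gaussian long memory. A companion paper \citep{zcw2026b} uses a similar Chebyshev argument for coverage, with a predictor trained on independent data. We know of no proof of the four theorems other than the original one.

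Most of the technical work in ZCW goes into Theorem~4, because the fitted center and the calibration residuals are dependent. They condition on the training innovations, estimate a conditional mean, a conditional variance and a conditional quantile, and compare the result with the population radius of a shifted normal law. A separate argument, based on the Gaussian H\"older inequality of \citet{chen2015}, handles the empirical median. Our starting point is that the theorem tolerates an error of order $g^2$ when the center is off by $g$. It is therefore enough to control the empirical distribution function on a grid with spacing of order $g^2$ at distance $g$ from the oracle endpoints. The points $\pm1,\pm\frac12,\pm\frac13,\ldots$ form such a grid, and it is so sparse that adding up variances controls all its points together.

The ingredients have classical sources. Removing the linear Hermite term from the empirical process is the reduction principle of \citet{dehling1989}; see \citet{coeurjolly2008} for quantiles and \citet{kulik2007} for an estimated location. That symmetry removes the first-order effect of the center is familiar from the median absolute deviation \citep{hall1985}, and it is also the mechanism identified by ZCW. A bound by a quadratic function plus one random variable appears in \citet[Lemma~4.1]{kim1990} for independent data. Interpolating a distribution function between grid points goes back at least to \citet{bahadur1966}, and our grouping of indices between consecutive squares is the device in Rajchman's strong law \citep[Theorem~5.1.2]{chung2001}. We prove what we need directly. The global moment bound of \citet{wu2003} would not suffice: as stated in \citet[Theorem~1.1]{kulik2007}, it contains a term of order $m^{-1/2}\log m$, whereas the target rate can be $m^{-1/2}$.

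The paper contributes the following.
\begin{enumerate}
\item We prove Theorem~4 of ZCW by a new and much shorter argument (Theorem~\ref{thm:gauss}). Both of its assertions follow from one local expansion and one deterministic inversion lemma.
\item The argument gives a pathwise bound that holds for every center and every stationary Gaussian series (Proposition~\ref{prop:uniform}). In particular, the center may depend on the calibration data.
\item We prove Theorems~1--3 of ZCW together (Theorems~\ref{thm:coverage} and~\ref{thm:length}). Here the strategy is theirs: perturb the scores, bound a variance and apply Chebyshev's inequality. We shorten the variance bound and remove most of the bookkeeping.
\end{enumerate}

Section~\ref{sec:setup} fixes the notation, Sections~\ref{sec:main} and~\ref{sec:gaussian} state the general and the Gaussian results, and Section~\ref{sec:discussion} compares the proofs. The two appendices contain the complete arguments and use no result of ZCW.

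\section{Problem Setup and Prerequisites}\label{sec:setup}

The observations $Z_t=(X_t,Y_t)$ are a fixed measurable function of $(\ldots,\varepsilon_{t-1},\varepsilon_t)$, where the $\varepsilon_t$ are i.i.d., and $\Fcal_t=\sigma(\varepsilon_s:s\le t)$. Times $1,\ldots,n$ serve for training, possibly with independent auxiliary randomness. Times $n+1,\ldots,n+m$ serve for calibration, and $n+m+1$ is the test time. Fix $\alpha\in(0,1)$ and put
\[
k=\lceil(m+1)(1-\alpha)\rceil,\qquad \theta=\min(1-\alpha,\alpha/2).
\]
As in ZCW, we always assume $k\le m$. We write $\norm{V}_2=(\E V^2)^{1/2}$, and $x_{(j)}$ for the $j$-th smallest of a list of numbers.

\subsection{Conformalized Quantile Regression}

The oracle interval is $C(x)=[\ell_\alpha(x),u_\alpha(x)]$, whose endpoints are the conditional quantiles of $Y_t$ given $X_t=x$ at the levels $\alpha/2$ and $1-\alpha/2$. Training yields estimates $\lhat$ and $\uhat$ with error $E_n=\max\{\norm{\lhat-\ell_\alpha}_\infty,\norm{\uhat-u_\alpha}_\infty\}$. Suprema in $x$ run over a fixed set that contains the covariates almost surely. The oracle and fitted scores are
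\[
S_t=\max\{\ell_\alpha(X_t)-Y_t,\ Y_t-u_\alpha(X_t)\},\qquad
\Shat_t=\max\{\lhat(X_t)-Y_t,\ Y_t-\uhat(X_t)\}.
\]
With order statistics taken over the calibration block, the procedure returns the possibly empty interval $\Chat(x)=[\lhat(x)-\Shat_{(k)},\ \uhat(x)+\Shat_{(k)}]$. We study its coverage event and its length error,
\[
\mathcal{C}=\{Y_{n+m+1}\in\Chat(X_{n+m+1})\},\qquad \Lambda=\sup_x\abs{\len\Chat(x)-\len C(x)}.
\]

\subsection{Conformalized Median Regression}

Let $\mu(x)$ be the conditional median, $\muhat$ its estimate, and $q_\alpha$ the $(1-\alpha)$-quantile of $\abs{Y_t-\mu(X_t)}$. The CMR interval is centered at $\muhat(x)$, and its radius is the $k$-th smallest calibration residual $\abs{Y_t-\muhat(X_t)}$. Its oracle has center $\mu(x)$ and radius $q_\alpha$. These are exactly the intervals $\Chat$ and $C$ above for the endpoints
\[
(\lhat,\uhat)=(\muhat-q_\alpha,\ \muhat+q_\alpha),\qquad (\ell_\alpha,u_\alpha)=(\mu-q_\alpha,\ \mu+q_\alpha).
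\]
We use this notation for CMR, so that $E_n=\norm{\muhat-\mu}_\infty$ and $S_t=\abs{Y_t-\mu(X_t)}-q_\alpha$.

Put $c=4$ for CQR and $c=2$ for CMR. Both procedures satisfy the deterministic relations
\begin{equation}\label{eq:path}
\Lambda\le cE_n+2\abs{S_{(k)}},\qquad
\{S_{n+m+1}\le-D\}\subseteq\mathcal{C}\subseteq\{S_{n+m+1}\le D\},\qquad D=2E_n+\abs{S_{(k)}};
\end{equation}
see Appendix~\ref{app:path}.

\subsection{Functional Dependence Measure}

A star indicates that $\varepsilon_0$ has been replaced by an independent copy $\varepsilon_0'$; thus $\Fcal_0^*=\sigma(\ldots,\varepsilon_{-1},\varepsilon_0')$. The dependence of the scores is measured by
\[
\omega(j)=\sup_{s\in\R}\big\|\Prob(S_j\le s\mid\Fcal_0)-\Prob(S_j^*\le s\mid\Fcal_0^*)\big\|_2,\qquad j\ge0.
\]

\section{Main Results}\label{sec:main}

Let $F$ be the distribution function of $S_t$, and let $\Fhat$ be the empirical distribution function of $S_{n+1},\ldots,S_{n+m}$. The assumptions are those of ZCW, except that we do not need $F$ to be continuous on $[-r,r]$.

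\begin{assumption}[Training error]\label{ass:train}
$\Prob(E_n>e_n)\le\xi_n$ for all $n$, where $e_n$ and $\xi_n$ are deterministic and tend to zero.
\end{assumption}

\begin{assumption}[Score distribution]\label{ass:local}
For some $r>0$ and $0<f_\alpha\le L_\alpha<\infty$, and for all $0\le t\le r$, the two numbers $F(t)-(1-\alpha)$ and $(1-\alpha)-F(-t)$ are \textup{(a)} at least $f_\alpha t$ and \textup{(b)} at most $L_\alpha t$.
\end{assumption}

\begin{assumption}[Dependence]\label{ass:fdm}
For some $A>0$ and $\gamma>1/2$, $\omega(j)\le A(1\vee j)^{-\gamma}$ for every $j\ge0$.
\end{assumption}

Define $\rho_m$ to be $m^{-1/2}$, $m^{-1/2}\log(m+1)$ or $m^{1/2-\gamma}$, according as $\gamma>1$, $\gamma=1$ or $\gamma<1$. Let $C_\sigma$ be any constant such that
\begin{equation}\label{eq:sigma}
\norm{\Fhat(s)-F(s)}_2\le C_\sigma\rho_m\qquad\text{for all $m$ and all }\abs{s}\le r.
\end{equation}
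Lemma~\ref{lem:var} shows that one may take $C_\sigma=C_\gamma A$, with $C_\gamma$ depending only on $\gamma$. Set
\[
K=\frac{3C_\sigma+2}{f_\alpha},\qquad C_1=L_\alpha+K^2,\qquad C_2=2K\Big(2+\frac{\norm{S_0}_2}{\theta r}\Big).
\]
The next two theorems apply to CQR and to CMR.

\begin{theorem}[Marginal coverage]\label{thm:coverage}
Let Assumptions~\ref{ass:train}--\ref{ass:fdm} hold, and let $m\ge2$. If $e_n\le r/4$ and $\rho_m^{2/3}\le r/2$, then
\begin{equation}\label{eq:cov1}
\abs{\Prob(\mathcal{C})-(1-\alpha)}\le2L_\alpha e_n+\xi_n+C_1\rho_m^{2/3}.
\end{equation}
If $\E S_0^2<\infty$ and, almost surely, $S_{n+m+1}$ has a conditional density given $\Fcal_{n+m}$ bounded by $L_{\mathrm{pred}}$, then for every $n$ and every $m\ge2$,
\begin{equation}\label{eq:cov2}
\abs{\Prob(\mathcal{C})-(1-\alpha)}\le L_{\mathrm{pred}}\{2\E E_n+C_2\rho_m/2\}.
\end{equation}
\end{theorem}

\begin{theorem}[Accuracy of interval length]\label{thm:length}
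Let Assumptions~\ref{ass:local}\textup{(a)} and~\ref{ass:fdm} hold. For $e\ge0$ and $2/(mf_\alpha)\le t\le r$,
\begin{equation}\label{eq:len1}
\Prob(\Lambda>ce+2t)\le\Prob(E_n>e)+\frac{8C_\sigma^2\rho_m^2}{f_\alpha^2t^2}.
\end{equation}
If $\E S_0^2<\infty$ and $m\ge2$, then
\begin{equation}\label{eq:len2}
\E\Lambda\le c\,\E E_n+C_2\rho_m.
\end{equation}
\end{theorem}

With $c=4$ these statements give Theorems~1 and~2 of ZCW, and with $c=2$ they give their Theorem~3. The constants $C_1$ and $C_2$ depend only on the parameters allowed there. Their threshold $m_0$ can be taken to be $2$, and their $m_1$ can be any integer $m_1\ge2$ from which onward $\rho_m^{2/3}\le r/2$. The proofs are in Appendix~\ref{app:general}.

\section{Estimated Centers under Gaussian Long Memory}\label{sec:gaussian}

Suppose now that the covariate is constant and that $Y_t=\mu+G_t$, where
\begin{equation}\label{eq:model}
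G_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\quad \varepsilon_t\sim N(0,1),\quad \sum_{j\ge0}a_j^2=1,\quad \abs{a_j}\le A(1+j)^{-\beta},\quad \tfrac12<\beta<1.
\end{equation}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density. The oracle radius is $z=\Phi^{-1}(1-\alpha/2)$. Define
\[
r_m(\beta)=\begin{cases}m^{1-2\beta},&\beta<3/4,\\ \{\log(m+1)/m\}^{1/2},&\beta=3/4,\\ m^{-1/2},&\beta>3/4.\end{cases}
\]
The empirical $\tau$-quantile of the training block is $Y_{(\lceil n\tau\rceil)}$, and the empirical median is the case $\tau=1/2$.

\begin{theorem}[CMR length under Gaussian long memory]\label{thm:gauss}
Under \eqref{eq:model} there is a constant $C$, depending only on $\alpha$, $\beta$ and $A$, such that for every $n$, every $m$ with $k\le m$ and every real random variable $\muhat$, the CMR interval centered at $\muhat$ satisfies
\begin{equation}\label{eq:second}
\E\abs{\len\Chat-2z}\le C\{\E(\muhat-\mu)^2+r_m(\beta)\}.
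\end{equation}
If $\muhat$ is the training mean, the training median, or the midpoint of the empirical $\alpha/2$- and $(1-\alpha/2)$-quantiles of the training block, then $\E(\muhat-\mu)^2\le Cn^{1-2\beta}$, and hence $\E\abs{\len\Chat-2z}\le C\{n^{1-2\beta}+r_m(\beta)\}$.
\end{theorem}

This contains Theorem~4 of ZCW. There, $\muhat$ is restricted to functions of the training block and of independent randomness, $a_0\ne0$ is assumed, and $C$ may depend on $a_0$. Theorem~\ref{thm:gauss} follows from the next result, which does not use the linear representation.

\begin{proposition}[All centers at once]\label{prop:uniform}
Let $G_1,\ldots,G_m$ be jointly Gaussian with standard normal marginals. Put $\Gamma_{ij}=\E G_iG_j$ and
\[
v_m=\frac1{m^2}\sum_{i,j}\Gamma_{ij},\qquad \kappa_m=\Big(\frac1{m^2}\sum_{i,j}\Gamma_{ij}^2\Big)^{1/2}.
\]
\begin{enumerate}
\item[(a)] Let $\qhat(g)$ be the $k$-th smallest of $\abs{G_1-g},\ldots,\abs{G_m-g}$. There is a random variable $V\ge0$ with $\norm{V}_2\le23\kappa_m$ such that
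\[
\abs{\qhat(g)-z}\le C_\alpha(g^2+V)\qquad\text{simultaneously for all }g\in\R.
\]
\item[(b)] For $0<\tau<1$, $\ \E\{G_{(\lceil m\tau\rceil)}-\Phi^{-1}(\tau)\}^2\le C_\tau(v_m+\kappa_m^2)$.
\end{enumerate}
The constants $C_\alpha$ and $C_\tau$ depend only on $\alpha$ and on $\tau$, respectively.
\end{proposition}

The proofs are in Appendix~\ref{app:gauss}, and the idea is as follows. Near a fixed point $x$, the empirical distribution function of the block at $x+u$ equals $\Phi(x)+\phi(x)(u-\Gbar)$, where $\Gbar$ is the block mean. The error is at most $5u^2$ plus a random variable of size $\kappa_m$ that does not depend on $u$. Subtracting the expansion at $-z$ from the expansion at $z$ removes both $g$ and $\Gbar$, since $\phi(z)=\phi(-z)$.

\section{Discussion}\label{sec:discussion}

The table lists the steps of ZCW and what replaces each of them.

\begin{center}\small
\begin{tabular}{p{.53\linewidth}p{.38\linewidth}}
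\toprule
ZCW & This paper\\
\midrule
Projection envelope and convolution estimate (A.2) & One truncation at lag $m$ (Lemma~\ref{lem:var})\\
Rank offset and sample-size thresholds (A.3) & A tail bound on all of $(0,r]$ (Lemma~\ref{lem:quantile})\\
Analysis of the shifted population radius (C.2) & The identity $\phi(z)=\phi(-z)$\\
Conditional mean, variance and quantile bounds (C.3) & Lemmas~\ref{lem:expand} and~\ref{lem:invert}\\
Gaussian H\"older, Chernoff and fourth-moment bounds (C.4) & The same two lemmas\\
\bottomrule
\end{tabular}
\end{center}

The first two rows shorten the original argument, and the last three replace it. ZCW also use their conditional estimates for a lower bound (their Proposition~5) and for a coverage corollary in the Gaussian model. These are not part of the four theorems, and we have not reproved them. Our Gaussian argument uses the joint law only through the second-moment inequality \eqref{eq:hermite} and the fourth moment of $\Gbar$. This suggests an approach to the symmetric non-Gaussian case left open by ZCW, which we do not pursue.

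\appendix

\section{Proofs for Sections~\ref{sec:setup} and~\ref{sec:main}}\label{app:general}

\subsection{Two Deterministic Facts}\label{app:path}

Both facts appear, in slightly different form, in ZCW.

\begin{proof}[Proof of \eqref{eq:path}]
We have $\abs{\Shat_t-S_t}\le E_n$. An order statistic is monotone and commutes with adding a constant, so $\abs{\Shat_{(k)}}\le E_n+\abs{S_{(k)}}$. Hence $\Shat_{n+m+1}-\Shat_{(k)}$ is within $D$ of $S_{n+m+1}$. It is nonpositive exactly on $\mathcal{C}$, which gives the inclusions. The length of $\Chat$ is the positive part of $\uhat-\lhat+2\Shat_{(k)}$. The width $\uhat-\lhat$ differs from $u_\alpha-\ell_\alpha\ge0$ by at most $2E_n$ for CQR and not at all for CMR, which gives the bound on $\Lambda$.
\end{proof}

The second fact is a crude bound on order statistics. Among real numbers $x_1,\ldots,x_m$, either the $j$ smallest or the $m+1-j$ largest all have absolute value at least $\abs{x_{(j)}}$. Also $k\ge m(1-\alpha)$, and $m+1-k=\lfloor(m+1)\alpha\rfloor\ge m\alpha/2$ because this integer is at least one. Therefore
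\begin{equation}\label{eq:crude}
\abs{x_{(j)}}\le\frac{\sum_i\abs{x_i}}{\min(j,m+1-j)},\qquad\text{and in particular}\qquad \abs{x_{(k)}}\le\frac1{\theta m}\sum_i\abs{x_i}.
\end{equation}

\subsection{The Calibration Error}

The first lemma uses the projections of \citet{wu2005}. Stopping the expansion at lag $m$, as is common in martingale approximation, covers the three regimes in one bound.

\begin{lemma}[Variance]\label{lem:var}
Under Assumption~\ref{ass:fdm}, for every $s$,
\[
\norm{\Fhat(s)-F(s)}_2\le m^{-1/2}\sum_{j=0}^{m-1}\omega(j)+\Big\{\sum_{j\ge m}\omega(j)^2\Big\}^{1/2}\le C_\gamma A\rho_m.
\]
\end{lemma}

\begin{proof}
Let $I_t=\ind{S_t\le s}-F(s)$ and $\calP_i=\E(\cdot\mid\Fcal_i)-\E(\cdot\mid\Fcal_{i-1})$. Conditioning the difference that defines $\omega(j)$ on $\Fcal_0$ integrates out $\varepsilon_0'$ and gives $\calP_0I_j$. By Jensen's inequality and stationarity, $\norm{\calP_{t-j}I_t}_2\le\omega(j)$. Write
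\[
I_t=\sum_{j=0}^{m-1}\calP_{t-j}I_t+\E(I_t\mid\Fcal_{t-m}),
\]
and average over the calibration block. For fixed $j$ the variables $\calP_{t-j}I_t$ are orthogonal, so their average has norm at most $m^{-1/2}\omega(j)$. By the zero--one law, the last term is the orthogonal sum $\sum_{j\ge m}\calP_{t-j}I_t$, whose squared norm is at most $\sum_{j\ge m}\omega(j)^2$. The triangle inequality gives the first bound, and comparing the sums with integrals gives the second.
\end{proof}

\begin{lemma}[Oracle quantile]\label{lem:quantile}
Let Assumption~\ref{ass:local}\textup{(a)} and \eqref{eq:sigma} hold. Then
\begin{equation}\label{eq:tail}
\Prob(\abs{S_{(k)}}>t)\le\frac{8C_\sigma^2\rho_m^2}{f_\alpha^2t^2}\qquad\text{for }\frac2{mf_\alpha}\le t\le r.
\end{equation}
If $m\ge2$, then $\Prob(\abs{S_{(k)}}>t)\le K^2\rho_m^2/t^2$ for all $0<t\le r$, and $\E\abs{S_{(k)}}\le C_2\rho_m/2$.
\end{lemma}

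\begin{proof}
If $S_{(k)}>t$, then $\Fhat(t)\le(k-1)/m<1-\alpha+1/m$. If $S_{(k)}<-t$, then $\Fhat(-t)\ge1-\alpha$. For $t$ in the range of \eqref{eq:tail}, either event forces $\abs{\Fhat-F}\ge f_\alpha t/2$ at the corresponding point $\pm t$, and Chebyshev's inequality gives \eqref{eq:tail}. The second tail bound follows on that range. For smaller $t$ it is trivial, since $\rho_m\ge1/m$ when $m\ge2$, and so $K\rho_m\ge2/(mf_\alpha)$. Finally, \eqref{eq:crude} gives $\norm{S_{(k)}}_2\le\norm{S_0}_2/\theta$, so by the Cauchy--Schwarz inequality
\[
\E\abs{S_{(k)}}\le\int_0^r\min\Big(1,\frac{K^2\rho_m^2}{t^2}\Big)dt+\norm{S_{(k)}}_2\,\Prob(\abs{S_{(k)}}>r)^{1/2}\le K\rho_m\Big(2+\frac{\norm{S_0}_2}{\theta r}\Big).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:coverage} and~\ref{thm:length}}

\begin{proof}
Theorem~\ref{thm:length} follows by inserting Lemma~\ref{lem:quantile} into $\Lambda\le cE_n+2\abs{S_{(k)}}$.

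For \eqref{eq:cov1}, put $\delta=2e_n+\rho_m^{2/3}\le r$. By \eqref{eq:path},
\[
F(-\delta)-\Prob(D>\delta)\le\Prob(\mathcal{C})\le F(\delta)+\Prob(D>\delta).
\]
Here $\abs{F(\pm\delta)-(1-\alpha)}\le L_\alpha\delta$, and Lemma~\ref{lem:quantile} with $t=\rho_m^{2/3}$ gives $\Prob(D>\delta)\le\xi_n+K^2\rho_m^{2/3}$.

For \eqref{eq:cov2}, the density bound persists if we condition instead on $Z_1,\ldots,Z_{n+m}$ and the independent training randomness, and these determine $D$. Hence both $\Prob(S_{n+m+1}\le\pm D)$ are within $L_{\mathrm{pred}}\E D$ of $F(0)=1-\alpha$. By \eqref{eq:path}, so is $\Prob(\mathcal{C})$, and Lemma~\ref{lem:quantile} gives $\E D\le2\E E_n+C_2\rho_m/2$.
\end{proof}

\section{Proofs for Section~\ref{sec:gaussian}}\label{app:gauss}

Until Appendix~\ref{app:final}, $G_1,\ldots,G_m$ are as in Proposition~\ref{prop:uniform}. Let $F_m$ be their empirical distribution function, $\Gbar$ their mean, and $M=m^{-1}\sum_i\abs{G_i}$. The diagonal terms show that $1/m\le\kappa_m$, and the Cauchy--Schwarz inequality shows that $v_m\le\kappa_m$. Since $\Gbar$ is centered normal with variance $v_m$, we have $\norm{\Gbar^2}_2=\sqrt3\,v_m\le\sqrt3\,\kappa_m$.

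\subsection{A Local Expansion of the Empirical Distribution Function}

Let $N\sim N(0,1)$. The orthonormal Hermite polynomials $h_0=1$, $h_1(x)=x$, $h_2,\ldots$ form a basis of $L^2(\phi)$, and they satisfy the classical identity $\E h_l(G_i)h_{l'}(G_j)=\Gamma_{ij}^{\,l}\ind{l=l'}$. For $\psi=\sum_lc_lh_l$ in $L^2(\phi)$, it follows that
\begin{equation}\label{eq:hermite}
\E\Big\{\frac1m\sum_i\psi(G_i)-\E\psi(N)-\Gbar\,\E N\psi(N)\Big\}^2=\sum_{l\ge2}\frac{c_l^2}{m^2}\sum_{i,j}\Gamma_{ij}^{\,l}\le\kappa_m^2\,\E\psi(N)^2.
\end{equation}
Put $R(x)=F_m(x)-\Phi(x)+\phi(x)\Gbar$. Take for $\psi$ the indicator of a half-line, the indicator of an interval, and the absolute value. Since $\E N\ind{N\le x}=-\phi(x)$, $\E N\abs{N}=0$ and $\E\abs{N}\le1$, we obtain
\begin{equation}\label{eq:moments}
\E R(x)^2\le\kappa_m^2,\qquad \E\{R(x)-R(y)\}^2\le\kappa_m^2\abs{x-y},\qquad \norm{(M-1)_+}_2\le\kappa_m.
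\end{equation}

\begin{lemma}[Local expansion]\label{lem:expand}
For each $x\in\R$ there is a random variable $W_x\ge0$ with $\norm{W_x}_2\le10\kappa_m$ such that
\begin{equation}\label{eq:expand}
\big|F_m(x+u)-\Phi(x)-\phi(x)(u-\Gbar)\big|\le5u^2+W_x\qquad\text{for all }u\in\R.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the grid.} Let $U=\{0,\pm1,\pm\frac12,\pm\frac13,\ldots\}$. We reach $\pm1/i$ from $0$ by way of $\pm1/j^2$, where $j=\lfloor\sqrt i\rfloor$. Define $J\ge0$ by
\[
J^2=R(x)^2+\sum_{\pm}\sum_{j\ge1}\Big[\{R(x\pm j^{-2})-R(x)\}^2+\sum_{j^2<i<(j+1)^2}\{R(x\pm i^{-1})-R(x\pm j^{-2})\}^2\Big].
\]
For $u\in U$, $R(x+u)$ is the sum of at most three of the terms squared here, so $\abs{R(x+u)}\le\sqrt3\,J$. The innermost sum has $2j$ terms, each with $j^{-2}-i^{-1}\le2j^{-3}$. Thus \eqref{eq:moments} gives
\[
\E J^2\le\kappa_m^2\Big\{1+2\sum_{j\ge1}(j^{-2}+4j^{-2})\Big\}\le18\kappa_m^2.
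\]
Put $W_x=\sqrt3\,J+\Gbar^2$, so that $\norm{W_x}_2\le(\sqrt{54}+\sqrt3)\kappa_m\le10\kappa_m$. The expression inside the absolute value in \eqref{eq:expand} equals
\[
R(x+u)+\{\Phi(x+u)-\Phi(x)-\phi(x)u\}-\{\phi(x+u)-\phi(x)\}\Gbar.
\]
Since $\abs{\phi'}\le1$, for $u\in U$ its absolute value is at most $\sqrt3\,J+u^2/2+\abs{u\Gbar}\le u^2+W_x$.

\emph{Step 2: other points.} If $0<\abs{u}\le1$, then $1/(i+1)\le\abs{u}\le1/i$ for some $i\ge1$. So there are $u_-\le u\le u_+$ in $U$ with $\abs{u_\pm}\le2\abs{u}$ and $u_+-u_-\le2u^2$. As $F_m(x+u_-)\le F_m(x+u)\le F_m(x+u_+)$, Step~1 bounds the left side of \eqref{eq:expand} by $2\phi(x)u^2+4u^2+W_x\le5u^2+W_x$. If $\abs{u}>1$, the left side is at most $1+\abs{u}+\abs{\Gbar}\le3u^2+\Gbar^2$.
\end{proof}

\subsection{From Distribution Functions to Quantiles}

\begin{lemma}[Inversion]\label{lem:invert}
Let $b,B>0$, $\eta\ge0$ and $T\in\R$. Let $H$ be a function on $\R$ with $H(t)\le0$ for $t<T$ and $H(t)\ge0$ for $t>T$. If
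\[
\abs{H(t)-bt}\le Bt^2+\eta\quad\text{for all }t,\qquad\text{and}\qquad\abs{T}\le B(1+\eta),
\]
then $\abs{T}\le C\eta$, where $C$ depends only on $b$ and $B$.
\end{lemma}

\begin{proof}
Let $t_0=b/(2B)$. For $t$ strictly between $0$ and $T$ we have $tH(t)\le0$, and hence $b\abs{t}\le Bt^2+\eta$. If also $\abs{t}\le t_0$, this gives $\abs{t}\le2\eta/b$. Therefore $\min(\abs{T},t_0)\le2\eta/b$. This proves the claim when $\abs{T}\le t_0$. Otherwise $1\le2\eta/(bt_0)$, and $\abs{T}\le B(1+\eta)\le B\{2/(bt_0)+1\}\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
(a) Put $V=W_z+W_{-z}+2/m+(M-1)_+$, so that $\norm{V}_2\le23\kappa_m$. Fix a realization and any $g\in\R$, and let
\[
T=\qhat(g)-z,\qquad H(t)=F_m(g+z+t)-F_m(g-z-t)-k/m,\qquad \eta=10g^2+V.
\]
The interval $(g-z-t,\,g+z+t]$ contains fewer than $k$ of the $G_i$ when $t<T$, and at least $k$ when $t>T$. So $H$ has the signs required in Lemma~\ref{lem:invert}. (If $z+t<0$, then $H(t)<0$ by monotonicity of $F_m$.) Apply Lemma~\ref{lem:expand} at $(x,u)=(z,g+t)$ and at $(x,u)=(-z,g-t)$, and subtract. Because $\phi(z)=\phi(-z)$, the main terms give
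\[
\Phi(z)-\Phi(-z)+\phi(z)\{(g+t-\Gbar)-(g-t-\Gbar)\}=1-\alpha+2\phi(z)t.
\]
The errors add up to at most $10t^2+10g^2+W_z+W_{-z}$, and $\abs{k/m-(1-\alpha)}\le2/m$. Hence
\[
\abs{H(t)-2\phi(z)t}\le10t^2+\eta.
\]
Moreover, \eqref{eq:crude} gives $\abs{T}\le z+(M+\abs{g})/\theta\le z+(2+\eta)/\theta$. Lemma~\ref{lem:invert}, with $b=2\phi(z)$ and $B=10+z+2/\theta$, yields $\abs{T}\le C_\alpha(g^2+V)$.

(b) Let $\zeta=\Phi^{-1}(\tau)$ and $j=\lceil m\tau\rceil$, and now take
\[
T=G_{(j)}-\zeta,\qquad H(t)=F_m(\zeta+t)-j/m,\qquad \eta=W_\zeta+\abs{\Gbar}+1/m+(M-1)_+.
\]
Again $H$ has the required signs, and Lemma~\ref{lem:expand} gives $\abs{H(t)-\phi(\zeta)t}\le5t^2+\eta$. By \eqref{eq:crude}, $\abs{T}\le\abs{\zeta}+(1+\eta)/\min(\tau,1-\tau)$. Lemma~\ref{lem:invert} bounds $\abs{T}$ by a multiple of $\eta$ that depends only on $\tau$, and $\norm{\eta}_2\le v_m^{1/2}+12\kappa_m$.
\end{proof}

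\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:final}

\begin{proof}
Under \eqref{eq:model}, the covariance at lag $d\ge1$ satisfies
\[
\abs{\E G_0G_d}\le A^2\sum_{i\ge1}i^{-\beta}(i+d)^{-\beta}\le A^2\int_0^\infty x^{-\beta}(x+d)^{-\beta}\,dx=Cd^{1-2\beta}.
\]
For blocks of consecutive observations, using $\Gamma_{ij}^2\le\abs{\Gamma_{ij}}$ in the second bound, we get
\[
\kappa_m^2\le\frac Cm\sum_{d=1}^md^{2-4\beta}\le Cr_m(\beta)^2,\qquad
v_n+\kappa_n^2\le\frac Cn\sum_{d=1}^nd^{1-2\beta}\le Cn^{1-2\beta}.
\]
Apply Proposition~\ref{prop:uniform}(a) to the calibration block $G_{n+1},\ldots,G_{n+m}$. The interval has length $2\qhat(\muhat-\mu)$. The bound holds for all $g$ at once, so we may substitute $g=\muhat-\mu$:
\[
\abs{\len\Chat-2z}\le2C_\alpha\{(\muhat-\mu)^2+V\}.
\]
Taking expectations proves \eqref{eq:second}.

The training mean has mean squared error $v_n$. Proposition~\ref{prop:uniform}(b), applied to the training block, shows that each empirical $\tau$-quantile estimates $\mu+\Phi^{-1}(\tau)$ with mean squared error at most $C_\tau(v_n+\kappa_n^2)$. This covers the median. It also covers the midpoint, because $\Phi^{-1}(\alpha/2)+\Phi^{-1}(1-\alpha/2)=0$.
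\end{proof}

\end{document}
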